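\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\re}{\rho_\e}
\newcommand{\ue}{u_\e}
\newcommand{\am}{a_\e}
\newcommand{\Le}{\Lambda_\e}
\newcommand{\Se}{\mathcal{S}_\e}
\newcommand{\Te}{\mathcal{T}_\e}
\newcommand{\K}{\mathbb{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\weakto}{\rightharpoonup}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short proof of the quantum relaxation limit]{A short proof of the relaxation limit from the Quantum Navier--Stokes equations to the Quantum Drift--Diffusion equation}
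\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Cianfarani Carnevale, Lattanzio and Spirito proved that finite energy weak solutions of the damped Quantum Navier--Stokes--Poisson system on the three dimensional torus converge, in the high friction limit, to weak solutions of the quantum drift--diffusion equation. We give a shorter and more elementary proof. The continuity equation, tested with a time increment of $\sqrt\rho$, shows that $\sqrt\rho$ is uniformly H\"older continuous in time. The Arzel\`a--Ascoli theorem and one interpolation inequality then give convergence in a norm for which the pressure and the entropy are Lipschitz on sets of bounded energy. The Aubin--Lions lemma, truncations of the density and higher integrability of the pressure are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the high friction limit of the Quantum Navier--Stokes--Poisson (QNSP) system, a hydrodynamic model for charge transport in semiconductors; see \cite{Jbook} for the background. When the friction coefficient is $1/\e$ and time is measured on the scale $1/\e$, the density $\re$, the velocity $\ue$ and the electric potential $V_\e$ solve
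\begin{equation}\label{eq:qns}
\begin{aligned}
&\partial_t\re+\frac1\e\dive(\re\ue)=0,\\
&\e\,\partial_t(\re\ue)+\dive(\re\ue\otimes\ue-\re D\ue)+\nabla\re^\gamma+\re\nabla V_\e
=2\re\nabla\Big(\frac{\Delta\sqrt{\re}}{\sqrt{\re}}\Big)-\frac1\e\re\ue,\\
&-\Delta V_\e=\re-g_\e
\end{aligned}
\end{equation}
in $(0,T)\times\T$. Here $0<T<\infty$, $\gamma>1$, and $g_\e=g_\e(x)$ is a prescribed doping profile. As $\e\to0$ one expects inertia and viscosity to disappear. The second equation then determines the current $\re\ue/\e$, and the first becomes the quantum drift--diffusion (QDD) equation
\begin{equation}\label{eq:qdd}
\partial_t\rho+\dive\Big(2\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)-\nabla\rho^\gamma-\rho\nabla V\Big)=0,
\qquad -\Delta V=\rho-g.
\end{equation}

This limit was justified for weak solutions, with large data and possible vacuum, by Antonelli, Cianfarani Carnevale, Lattanzio and Spirito \cite{ACLS}. Our purpose is to give a simpler proof of their theorem. To state it, we write the quantum term as $\dive\K(\sqrt\rho)$, where
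\[
\K(a)=2a\nabla^2a-2\nabla a\otimes\nabla a,
\]
and we introduce the energy and the entropy
\[
\En(\rho,V)=\int_{\T}\Big(2|\nabla\sqrt\rho|^2+\frac{\rho^\gamma}{\gamma-1}+\frac12|\nabla V|^2\Big)dx,
\qquad
\Hn(\rho)=\int_{\T}h(\rho)\,dx,
\]
with $h(r)=r(\log r-1)+1$.

\begin{theorem}[\cite{ACLS}]\label{teo:main}
Let $\e\to0$ along a sequence, and let $(\re,\ue,V_\e)$ be weak solutions of \eqref{eq:qns} in the sense of Definition \ref{def:qns}, whose data satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
\sup_\e\Big(\|\sqrt{\re^0}\|_{H^1}+\|\re^0\|_{L^\gamma}+\|\sqrt{\re^0}\,\ue^0\|_{L^2}\Big)<\infty,\\
\re^0\to\rho^0\ \text{ in }L^1(\T),\qquad g_\e\weakto g\ \text{ in }L^2(\T).
\end{gathered}
\end{equation}
Then, along a subsequence,
\[
\sqrt{\re}\to\sqrt\rho\ \text{ in }L^2(0,T;H^1(\T)),\qquad
\nabla V_\e\to\nabla V\ \text{ in }C([0,T];L^2(\T)),
\]
where $(\rho,V)$ is a finite energy weak solution of \eqref{eq:qdd} with $\rho(0)=\rho^0$, in the sense of Definition \ref{def:qdd}. In particular, there are $\Lambda,\mathcal S\in L^2((0,T)\times\T)$ with
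\begin{align}
\sqrt\rho\,\Lambda&=\dive\big(\K(\sqrt\rho)-\rho^\gamma\mathbb I\big)-\rho\nabla V&&\text{in }\mathcal D'((0,T)\times\T),\label{eq:Lambda}\\
\sqrt\rho\,\mathcal S&=\K(\sqrt\rho)&&\text{a.e. in }(0,T)\times\T,\label{eq:S}
\end{align}
and a constant $C_0$ such that, for a.e. $t\in(0,T)$,
\begin{gather}
\En(\rho(t),V(t))+\int_0^t\!\!\int_{\T}|\Lambda|^2\,dxds\le C_0,\label{eq:fisher}\\
\Hn(\rho(t))+\int_0^t\!\!\int_{\T}\Big(|\mathcal S|^2+\frac4\gamma|\nabla\rho^{\gamma/2}|^2+\rho(\rho-g)\Big)dxds\le\Hn(\rho^0).\label{eq:free}
\end{gather}
If moreover
\begin{equation}\label{eq:prepared}
\sqrt{\re^0}\,\ue^0\to0\ \text{ and }\ \nabla\sqrt{\re^0}\to\nabla\sqrt{\rho^0}\ \text{ in }L^2(\T),\qquad \re^0\to\rho^0\ \text{ in }L^\gamma(\T),
\end{equation}
then the solution is energy dissipating: \eqref{eq:fisher} holds with $C_0=\En(\rho^0,V(0))$.
\end{theorem}

The only earlier proof known to us is that of \cite{ACLS}. There the Aubin--Lions lemma, with the spaces $W^{1,3/2}$ and $W^{-1,3/2}$, gives compactness of $\re$ and convergence almost everywhere. The convergence of $\sqrt{\re}$, of the pressure, of the entropy and of the initial entropy is then obtained by four truncation arguments, each supported by a higher integrability bound. For the pressure this is a space--time $L^{5/3}$ estimate, derived from the bound on $\nabla\re^{\gamma/2}$.

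We replace all of this by two observations on the amplitude $\am=\sqrt{\re}$. Both exploit the fact that the bound on $\am$ in $L^2(0,T;H^2)$ controls $\am$ in $L^\infty(\T)$ with room to spare.
\begin{enumerate}
\item[(i)] The current is square integrable in space. Hence $\am(t)-\am(s)$ is an admissible test function in the continuity equation, and one reads off a modulus of continuity in time for $\am$ itself. Compactness follows from the Arzel\`a--Ascoli theorem.
\item[(ii)] By interpolation, $\am$ then converges in $L^2(0,T;H^1\cap L^\infty)$. On sets of bounded energy the map $a\mapsto a^{2\gamma}$ is Lipschitz from $L^\infty$ to $L^1$, whatever the value of $\gamma$, and the entropy is Lipschitz for the $L^2$ norm of $a$. So these terms converge by the mean value theorem.
\end{enumerate}
The choice of test function in (i) is borrowed from the work of Alt and Luckhaus \cite{AL} on elliptic--parabolic equations. The interpolation inequality is Agmon's \cite{Ag}, and $L^\infty$ bounds deduced from the $H^2$ estimate on $\sqrt\rho$ are familiar for quantum models, see \cite{JM,J10}. The a priori bounds, the idea of interpolating against the $H^2$ estimate, and the final use of weak convergence and lower semicontinuity are taken from \cite{ACLS}. All of them are proved below from the definition of weak solution.

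Let us briefly mention related work. The study of relaxation limits for weak solutions of semiconductor models goes back to Marcati and Natalini \cite{MN}. For Korteweg fluids, convergence to a smooth solution of the limit equation can be proved by relative entropy \cite{LT,CCL}. For the inviscid quantum system we refer to \cite{JLM} for small smooth solutions, and to \cite{AMZ,Z} for solutions away from vacuum in one and two dimensions. The convergence of the Bresch--Desjardins (BD) entropy \cite{BD} to an entropy of a fourth order equation was observed for lubrication models in \cite{BCMNS}. Weak solutions of equations of the type \eqref{eq:qdd} were constructed directly in \cite{GST,JM}.

\subsection*{Organization of the paper}
Section \ref{sec:2} fixes the two notions of weak solution. Section \ref{sec:3} contains the whole proof of Theorem \ref{teo:main}. Appendix A, which that proof does not use, shows that one of the conditions in the definition of weak solution can be dropped.

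\subsection*{Notations}
We take $\T=\mathbb R^3/\mathbb Z^3$ and $0<\e\le1$. The norm of $L^p(\T)$ is $\|\cdot\|_p$, and we abbreviate $L^p(0,T;B)$ and $C([0,T];B)$ to $L^p_tB$ and $C_tB$. We set $Q=(0,T)\times\T$, and $\iint$ is the integral over $Q$. The superscripts $s$ and $a$ denote the symmetric and antisymmetric parts of a matrix, and $Du=(\nabla u)^s$. Constants $C$ do not depend on $\e$ or on time.

\section{Definition of Weak Solutions}\label{sec:2}

We use the definitions of \cite[Definitions 2.1 and 2.8]{ACLS}; all references to that paper follow the numbering of its arXiv version. The existence of weak solutions of \eqref{eq:qns} plays no role here. For this question see \cite{AS,LV,CC}.

\subsection{Weak solutions of the Quantum Navier--Stokes--Poisson system}
The data are a positive density $\re^0\in L^\gamma$ with $\sqrt{\re^0}\in H^1$, a velocity $\ue^0$ with $\sqrt{\re^0}\,\ue^0\in L^2$, and $g_\e\in L^2$ with the same mean as $\re^0$. It is convenient to use the variables
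\[
\am=\sqrt{\re},\qquad \Le=\frac1\e\sqrt{\re}\,\ue,
\]
and the functionals
\[
E_\e=\tfrac12\|\am\ue\|_2^2+\En(\re,V_\e),\qquad
B_\e=\tfrac12\|\am\ue+2\nabla\am\|_2^2+\En(\re,V_\e).
\]
Their values on the data $(\re^0,\ue^0,V_\e(0))$ are denoted by $E_\e^0$ and $B_\e^0$.

\begin{definition}\label{def:qns}
A triple $(\re,\ue,V_\e)$ with $\re\ge0$ is a weak solution of \eqref{eq:qns} if it has the following properties.
\begin{enumerate}
\item Regularity: $\am\in L^\infty_tH^1\cap L^2_tH^2$, $\Le\in L^\infty_tL^2$, $\re\in C_tL^2\cap L^\infty_tL^\gamma$, $\re(0)=\re^0$ and $V_\e\in C_tH^2$. There are tensors $\Se,\Te\in L^2(Q)$ such that
\begin{equation}\label{eq:Se}
\am\Se=\K(\am)\quad\text{a.e. in }Q,
\end{equation}
and $\am\Te=\nabla(\re\ue)-2\am\ue\otimes\nabla\am$ in $\mathcal D'(Q)$.
\item Continuity equation: for all $\phi\in C_c^\infty([0,T)\times\T)$,
\begin{equation}\label{eq:cont}
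\int_{\T}\re^0\phi(0)\,dx+\iint\big(\re\partial_t\phi+\am\Le\cdot\nabla\phi\big)=0.
\end{equation}
\item Momentum equation: for all $\psi\in C_c^\infty([0,T)\times\T;\mathbb R^3)$,
\begin{equation}\label{eq:mom}
\begin{aligned}
&\iint\Big((\am\Le+\re\nabla V_\e)\cdot\psi+\K(\am):\nabla\psi-\re^\gamma\dive\psi\Big)\\
&\quad=\e\int_{\T}\re^0\ue^0\cdot\psi(0)\,dx
+\iint\Big(\e^2\am\Le\cdot\partial_t\psi+(\e^2\Le\otimes\Le-\am\Te^s):\nabla\psi\Big).
\end{aligned}
\end{equation}
\item Poisson equation: $V_\e$ has zero mean and $-\Delta V_\e=\re-g_\e$ a.e. in $Q$.
\item Energy inequality: for a.e. $t\in(0,T)$,
\begin{equation}\label{eq:energy}
E_\e(t)+\int_0^t\!\!\int_{\T}\Big(|\Le|^2+\frac1\e|\Te^s|^2\Big)dxds\le E_\e^0.
\end{equation}
\item BD entropy inequality: for a.e. $t\in(0,T)$,
\begin{equation}\label{eq:bd}
\begin{aligned}
&\Hn(\re(t))+\int_0^t\!\!\int_{\T}\Big(|\Se|^2+\frac4\gamma|\nabla\re^{\gamma/2}|^2+\re(\re-g_\e)\Big)dxds\\
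&\qquad+\e B_\e(t)+\int_0^t\!\!\int_{\T}\big(|\Te^a|^2+\e|\Le|^2\big)dxds\le\Hn(\re^0)+\e B_\e^0.
\end{aligned}
\end{equation}
\item Second order bound: with an absolute constant $C$,
\begin{equation}\label{eq:H2}
\iint\big(|\nabla^2\am|^2+|\nabla\re^{1/4}|^4\big)\le C\big(\Hn(\re^0)+\e B_\e^0\big).
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}[\emph{The tensors and the second order bound}]
For smooth positive densities, $\Te=\sqrt{\re}\,\nabla\ue$ and $\Se=\sqrt{\re}\,\nabla^2\log\re$. We use \eqref{eq:H2} only to bound $\nabla^2\am$ in $L^2(Q)$. By Appendix A this bound also follows from \eqref{eq:Se} and \eqref{eq:bd}, so Theorem \ref{teo:main} remains true if condition (7) is deleted.
\end{remark}

\subsection{Weak solutions of the Quantum Drift--Diffusion equation}

\begin{definition}\label{def:qdd}
A pair $(\rho,V)$ with $\rho\ge0$ is a finite energy weak solution of \eqref{eq:qdd} with datum $\rho^0$ if it has the following properties.
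\begin{enumerate}
\item Regularity: $\sqrt\rho\in L^\infty_tH^1\cap L^2_tH^2$, $\rho\in L^\infty_tL^\gamma$ and $V\in C_tH^2$.
\item Continuity equation: for all $\phi\in C_c^\infty([0,T)\times\T)$,
\begin{equation}\label{eq:wqdd}
\int_{\T}\rho^0\phi(0)\,dx+\iint\Big(\rho\,\partial_t\phi-\K(\sqrt\rho):\nabla^2\phi+\rho^\gamma\Delta\phi-\rho\nabla V\cdot\nabla\phi\Big)=0.
\end{equation}
\item Poisson equation: $V$ has zero mean and $-\Delta V=\rho-g$ a.e. in $Q$.
\item Entropy inequalities: \eqref{eq:Lambda}--\eqref{eq:free} hold for some $\Lambda,\mathcal S\in L^2(Q)$ and some $C_0$.
\end{enumerate}
It is energy dissipating if one can take $C_0=\En(\rho^0,V(0))$.
\end{definition}

\begin{remark}[\emph{Comparison with the printed statement}]
In \cite{ACLS} the densities $\re^0$ are assumed to converge in $L^q$, $q<3$, which implies our assumption. We have also corrected some misprints of the arXiv version. The signs and coefficients in \eqref{eq:Lambda}, \eqref{eq:mom} and \eqref{eq:wqdd} are those dictated by \eqref{eq:qns} and \eqref{eq:qdd}. Furthermore, the factor $2$ in front of $|\nabla\sqrt\rho|^2$ is missing in \cite[Theorem 1.1 and Definition 2.8]{ACLS}, although it is present in the inequality actually derived in the proof there. The factor is irrelevant for an unspecified $C_0$, but it is needed for energy dissipation. Indeed, smooth positive solutions satisfy \eqref{eq:fisher} with equality and $C_0=\En(\rho^0,V(0))$ \cite[Proposition 2.10]{ACLS}. The version without the factor would therefore force $\|\nabla\sqrt{\rho(t)}\|_2\ge\|\nabla\sqrt{\rho^0}\|_2$, ruling out decay to a constant state.
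\end{remark}

\section{Main result}\label{sec:3}

Throughout this section we assume \eqref{eq:data}. We need a single interpolation inequality:
\begin{equation}\label{eq:agmon}
\|f\|_{H^1}+\|f\|_\infty\le C\|f\|_2^{1/4}\|f\|_{H^2}^{3/4},\qquad f\in H^2(\T).
\end{equation}
To prove it, split the Fourier series of $f\neq0$ at a frequency $N\ge1$. By the Cauchy--Schwarz inequality the left side is at most $C(N^{3/2}\|f\|_2+N^{-1/2}\|f\|_{H^2})$, and we choose $N^2=\|f\|_{H^2}/\|f\|_2$.

\subsection{Preliminary results}
For $R>0$ let
\[
X_R=\{f\in H^1(\T):\ f\ge0,\ \|f\|_{H^1}+\|f\|_{2\gamma}\le R\}.
\]
This set is compact in $L^4(\T)$, by Rellich's theorem and the weak lower semicontinuity of norms.

\begin{lemma}\label{lem:bounds}
The numbers $E_\e^0$ and $B_\e^0$ are bounded. There is $R$ such that $\am(t)\in X_R$ for all $\e$ and all $t\in[0,T]$, and
\begin{equation}\label{eq:bounds}
\am,\quad\nabla^2\am,\quad\Le,\quad\Se,\quad\nabla\re^{\gamma/2},\quad\e^{-1/2}\Te^s\qquad\text{are bounded in }L^2(Q).
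\end{equation}
\end{lemma}

\begin{proof}
Since $H^1\subset L^4$, the densities $\re^0$ are bounded in $L^2$. Hence so is $\nabla V_\e(0)$, and $E_\e^0$, $B_\e^0$ are bounded. So is $\Hn(\re^0)$, because $0\le h(r)\le(r-1)^2$. The only term without a sign in \eqref{eq:energy}--\eqref{eq:H2} satisfies $\re(\re-g_\e)\ge-g_\e^2/4$. These three inequalities and the conservation of mass thus give \eqref{eq:bounds}, and $\am(t)\in X_R$ for a.e. $t$. Finally,
\begin{equation}\label{eq:root}
|x-y|^2\le|x^2-y^2|\qquad\text{for }x,y\ge0,
\end{equation}
so $\am\in C_tL^4$. As $X_R$ is closed in $L^4$, the inclusion holds for every $t$.
\end{proof}

The next lemma contains all the strong compactness that is needed.

\begin{lemma}\label{lem:compact}
There is $a\in C([0,T];L^4)\cap L^2_tH^2$, with values in $X_R$, such that along a subsequence
\begin{equation}\label{eq:conv}
\am\to a\quad\text{in }C_tL^4\ \text{ and in }\ L^2_t(H^1\cap L^\infty),\qquad \am\weakto a\quad\text{in }L^2_tH^2.
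\end{equation}
\end{lemma}

\begin{proof}
Let $0\le s<t\le T$ and $\phi\in C^\infty(\T)$. By \eqref{eq:cont}, \eqref{eq:agmon} and Lemma \ref{lem:bounds},
\begin{align*}
\int_{\T}(\re(t)-\re(s))\phi\,dx&=\int_s^t\!\!\int_{\T}\am\Le\cdot\nabla\phi\,dxd\tau\\
&\le C\|\nabla\phi\|_2\int_s^t\|\am\|_{H^2}^{3/4}\|\Le\|_2\,d\tau\le C\|\nabla\phi\|_2\,|t-s|^{1/8},
\end{align*}
where the last step is H\"older's inequality with $\frac38+\frac12+\frac18=1$. By density the resulting estimate holds for all $\phi\in H^1$. We take $\phi=\am(t)-\am(s)$, for which $\|\phi\|_{H^1}\le2R$. By \eqref{eq:root} the integrand on the left is at least $|\phi|^3$, so
\[
\|\am(t)-\am(s)\|_3^3\le C|t-s|^{1/8}.
\]
Since $\|\phi\|_4^2\le\|\phi\|_3\|\phi\|_6\le C\|\phi\|_3$, the maps $\am:[0,T]\to L^4$ are equicontinuous. They take values in the compact set $X_R$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C_tL^4$ to some $a$ with values in $X_R$. It is bounded in $L^2_tH^2$, so it also converges weakly in that space. Lastly, \eqref{eq:agmon} gives
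\[
\int_0^T\|\am-a\|_{H^1\cap L^\infty}^2\,dt\le C\|\am-a\|_{C_tL^2}^{1/2}\int_0^T\|\am-a\|_{H^2}^{3/2}\,dt\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
Set $\rho=a^2$. By \eqref{eq:conv}, $\re\to\rho$ in $C_tL^2$, and so $\rho(0)=\rho^0$. Passing to a further subsequence, we may assume that $\Le\weakto\Lambda$ and $\Se\weakto\mathcal S$ in $L^2(Q)$.

\smallskip
\emph{The potential.} The function $\rho(t)-g$ has zero mean, being the weak limit of $\re(t)-g_\e$. Let $V=(-\Delta)^{-1}(\rho-g)\in C_tH^2$ be the potential with zero mean. The operator $\nabla(-\Delta)^{-1}$, extended by zero on constants, is compact on $L^2$. Therefore
\begin{equation}\label{eq:V}
\|\nabla V_\e-\nabla V\|_{C_tL^2}\le C\|\re-\rho\|_{C_tL^2}+\|\nabla(-\Delta)^{-1}(g_\e-g)\|_2\longrightarrow0.
\end{equation}
This proves the convergences in the theorem and conditions (1) and (3) of Definition \ref{def:qdd}.

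\smallskip
\emph{The pressure and the entropy.} The derivative of $x\mapsto h(x^2)$ is $4x\log x$, whose modulus is at most $4(1+x^2)$. Since $\am(t),a(t)\in X_R$, the mean value theorem gives, at each time,
\begin{align*}
\|\re^\gamma-\rho^\gamma\|_1&\le2\gamma\,\|\am^{2\gamma-1}+a^{2\gamma-1}\|_1\,\|\am-a\|_\infty\le C\|\am-a\|_\infty,\\
|\Hn(\re)-\Hn(\rho)|&\le4\,\|1+\am^2+a^2\|_2\,\|\am-a\|_2\le C\|\am-a\|_2.
\end{align*}
Hence, by \eqref{eq:conv},
\begin{equation}\label{eq:nonlin}
\re^\gamma\to\rho^\gamma\ \text{ in }L^1(Q),\qquad\Hn(\re(t))\to\Hn(\rho(t))\ \text{ for every }t\in[0,T].
\end{equation}

\smallskip
\emph{The equations.} The product of a strongly and a weakly convergent sequence in $L^2(Q)$ converges weakly in $L^1(Q)$. Thus
\[
\am\Le\weakto a\Lambda,\qquad\am\Se\weakto a\mathcal S,\qquad\K(\am)\weakto\K(a),\qquad\re\nabla V_\e\weakto\rho\nabla V
\]
in $L^1(Q)$, and \eqref{eq:Se} yields \eqref{eq:S}. The right side of \eqref{eq:mom} is $O(\sqrt\e)$, by \eqref{eq:data} and \eqref{eq:bounds}. Letting $\e\to0$ in \eqref{eq:cont} and \eqref{eq:mom} we find
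\begin{gather*}
\int_{\T}\rho^0\phi(0)\,dx+\iint\big(\rho\,\partial_t\phi+a\Lambda\cdot\nabla\phi\big)=0,\\
\iint a\Lambda\cdot\psi=\iint\big(-\K(a):\nabla\psi+\rho^\gamma\dive\psi-\rho\nabla V\cdot\psi\big).
\end{gather*}
The second identity gives \eqref{eq:Lambda}. Inserting it in the first, with $\psi=\nabla\phi$, gives \eqref{eq:wqdd}.

\smallskip
\emph{The inequalities.} There are countably many $\e$, so for a.e. $t$ the inequalities \eqref{eq:energy} and \eqref{eq:bd} hold for all of them. Fix such a $t$. The sequence $\am(t)$ lies in $X_R$ and converges to $a(t)$ in $L^4$, hence also weakly in $H^1$ and in $L^{2\gamma}$. By \eqref{eq:energy}, \eqref{eq:V} and the weak lower semicontinuity of norms,
\[
\En(\rho(t),V(t))+\int_0^t\!\!\int_{\T}|\Lambda|^2\,dxds\le\liminf_{\e\to0}E_\e^0<\infty.
\]
This is \eqref{eq:fisher}. Under \eqref{eq:prepared} the right side equals $\En(\rho^0,V(0))$, by \eqref{eq:V} at time $0$.

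In \eqref{eq:bd} we drop the two nonnegative terms on the left of the second line. We have $\e B_\e^0\to0$, and the entropies at times $t$ and $0$ converge by \eqref{eq:nonlin}. The integral of $\re(\re-g_\e)$ converges because $\re\to\rho$ strongly and $g_\e\weakto g$ weakly in $L^2$. Finally, \eqref{eq:root} and \eqref{eq:nonlin} give $\re^{\gamma/2}\to\rho^{\gamma/2}$ in $L^2(Q)$, so the bounded sequence $\nabla\re^{\gamma/2}$ converges weakly in $L^2(Q)$ to $\nabla\rho^{\gamma/2}$. Lower semicontinuity, applied to this sequence and to $\Se$, gives \eqref{eq:free}. The proof is complete.\qed

\section*{Appendix A}

We show that condition (7) of Definition \ref{def:qns} is not needed for Theorem \ref{teo:main}. It suffices to apply the following lemma to $\am(t)$ and $\Se(t)$ for a.e. $t$, since the bound on $\Se$ in Lemma \ref{lem:bounds} does not use (7). For positive functions the inequality is well known, see \cite{JM,GST} and \cite[Appendix A]{ACLS}, and we use the same integration by parts. For the second order calculus of square roots with vacuum see also \cite[Section 2.4]{MSS}.

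\begin{lemmaA}
Let $0\le a\in H^2(\T)$ and $S\in L^2(\T)$ satisfy $aS=\K(a)$ a.e. Then $\|\nabla^2a\|_2\le\frac32\|S\|_2$.
\end{lemmaA}

\begin{proof}
Put $A=\nabla^2a$. Let $M=\nabla a\otimes\nabla a/a$ on $\{a>0\}$ and $M=0$ elsewhere. On $\{a>0\}$ we have $A=M+S/2$, so $M\in L^2$. On $\{a=0\}$ both $\nabla a$ and $A$ vanish a.e. For $\delta>0$ the field $|\nabla a|^2\nabla a/(a+\delta)$ belongs to $W^{1,1}$, because $\nabla a\in L^6$. Integrating its divergence gives
\[
\int_{\T}\big(2A:M_\delta+\tr A\,\tr M_\delta-|M_\delta|^2\big)dx=0,\qquad M_\delta=\frac{a}{a+\delta}\,M.
\]
Let $\delta\to0$ by dominated convergence, substitute $A=M+S/2$ on $\{a>0\}$, and use $\tr M=|M|$ and $|\tr S|\le\sqrt3\,|S|$. We obtain
\[
2\|M\|_2^2=-\int_{\T}\Big(S:M+\frac12\tr S\,\tr M\Big)dx\le2\|S\|_2\|M\|_2.
\]
Thus $\|M\|_2\le\|S\|_2$, and the claim follows from $|A|\le|M|+|S|/2$.
\end{proof}

\end{document}
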